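\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\def\Z{\mathbb{Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ee{\varepsilon}
\def\Cox{\hfill \Box}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\dist{\operatorname{dist}}
\def\pf{\noindent{\sc Proof:} }
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{The coarsening exponent in one dimension: \\ Universality for renewal initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cells on the line whose boundaries move at a velocity equal to the difference of the two adjacent lengths, cells of length zero being removed. Lazar and Pemantle proved that a Poisson configuration coarsens at the rate $e^{2t}$ and conjectured that this behavior is universal. Mean field theory predicts instead an exponent that depends on the initial law. We prove that the exponent is universal. Start from a stationary renewal process whose gap law has all moments finite, and whose support is unbounded or contains an interval. Then the cell covering the origin has length $e^{2t+o(t)}$, in probability and in every moment. This includes uniformly distributed gaps, for which mean field theory gives $e^{t}$.
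\end{abstract}

\maketitle

\section{Introduction}

Foams, polycrystals and sand ripples all coarsen: small cells vanish, their material passes to the survivors, and the typical cell grows. The first number one measures in such a system is its {\bf growth exponent}. The most basic form of {\bf universality} asserts that this number is a property of the dynamics and not of the initial state. Upper bounds on growth can often be proved for every solution. Lower bounds cannot, because many configurations coarsen slowly or not at all. A lower bound has to use the randomness of the initial state long after a deterministic evolution has scrambled it.

The purpose of this paper is to prove universality of the exponent for the model of Lazar and Pemantle~\cite{LP}. Particles $\cdots < x_{-1} < x_0 < x_1 < \cdots$ divide the line into cells and move according to
\begin{equation} \label{eq:rule}
\frac{dx_i}{dt} = (x_i - x_{i-1}) - (x_{i+1} - x_i) \, .
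\end{equation}
Particles that meet coalesce, and the cell between them disappears. Since~\eqref{eq:rule} is linear, scaling suggests exponential growth but gives no value for the exponent.

\subsection*{Previous Work}
Models of this kind were considered by Mullins~\cite{Mu}. Lazar and Pemantle showed that a Poisson configuration remains Poisson, with its intensity multiplied by $e^{-2t}$. They conjectured that every renewal process of finite mean, rescaled by $e^{-2t}$, converges to a Poisson process~\cite[Conjecture~8.2]{LP}. The mean field analysis of Hell\'en and Krug~\cite{HK} points the other way: it gives an exponent that varies with the initial distribution. Such dependence is a theorem for the mean field model of Carr and Penrose~\cite{CP}; see~\cite{NP} for the Lifshitz--Slyozov--Wagner equation. Fluctuations are expected to remove it for compactly supported data. Rigorous results on this selection principle, such as~\cite{Sm,CDW}, concern mean field equations that have been discretized or given an additional diffusive term.

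For models with local interactions, upper bounds on coarsening are proved in~\cite{EG,ES}, by the method of Kohn and Otto~\cite{KO}, and in~\cite{HNV}. The closest work on lower bounds is by Eichenberg~\cite{Ei}. By running~\eqref{eq:rule} backward, he constructs special bounded initial data that coarsen with some exponent in $(0,2]$. He leaves open the problem of finding conditions on the data that force a lower bound. We borrow from him the use of the reversed flow to produce nearly constant data, in Lemma~\ref{lem:start}.

\section{Results}

Let $\nu$ be a probability measure on $(0,\infty)$ with mean $m$. Start from the stationary renewal process with gap law $\nu$, and let $\ell_t$ be the length of the cell containing the origin at time $t$. The infinite system is constructed in Section~\ref{sec:det}.

\begin{thm}[universality of the exponent] \label{th:main}
Suppose that all moments of $\nu$ are finite, and that the support of $\nu$ is unbounded or contains an interval. Then, as $t \to \infty$,
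\begin{enumerate}[(i)]
\item $t^{-1} \log \ell_t \to 2$ in probability;
\item $t^{-1} \log \E\, \ell_t^{\,p} \to 2p$ for every $p>0$.
\end{enumerate}
\end{thm}

The theorem covers the uniform, beta, gamma, Weibull, lognormal and geometric laws. It requires no density and no regularity of the tail. Some condition on the support is needed, since equally spaced particles never move. The upper bounds are easy, and the content lies in the lower bounds. The following consequence is immediate.

\begin{cor}[selection] \label{cor:selection}
Under the same hypotheses, suppose that $\ell_t / a(t)$ converges in law to a positive finite random variable along some sequence of times tending to infinity. Then $a(t) = e^{2t+o(t)}$ along that sequence.
\end{cor}

To compare with mean field theory, call $e^{-2t}$ times the length of a cell its {\em strength}. By~\eqref{eq:rule}, a cell loses strength at a rate equal to the total strength of its two neighbors. Replace each neighbor by the average living cell. Then all cells lose the same amount $\Delta(t)$. If $\nu$ has density proportional to $(1-y)^{\alpha-1}$ on $[0,1]$, then $\Delta' = 2(1-\Delta)/(\alpha+1)$, and lengths grow with exponent $2\alpha/(\alpha+1)$. This takes every value in $(0,2)$, and equals~1 for the uniform law. By Theorem~\ref{th:main} the true exponent is~2 for every $\alpha$.

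Theorem~\ref{th:main} establishes the growth rate in the conjecture of~\cite{LP}, up to a subexponential factor. It does not identify a limit law, and we do not prove convergence to the Poisson process.

The proof shows that a slowdown of coarsening would produce a cell whose strength stays bounded below, and such cells contradict the slowdown. The cell is built by rearranging independent pieces of the initial data. From the past we extract a cell that is much larger than its surroundings. We shield it with a nearly periodic medium, which stops coarsening. The ends of the shield may create large cells of their own, which can annihilate one another exactly. Section~\ref{sec:kit} shows that one of five arrangements avoids this. Sections~\ref{sec:records} and~\ref{sec:step} show that the arrangements are likely enough, uniformly in the time at which the slowdown begins. Section~\ref{sec:proof} concludes.

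\section{The deterministic evolution} \label{sec:det}

We do not reindex after a collision. A {\em configuration} is a nondecreasing sequence $(x_i)$. It is either bi-infinite and unbounded in both directions, or finite with its first and last particles frozen. Cell $j$ is $[x_{j-1},x_j]$. It has length $y_j$ and strength $z_j = e^{-2s} y_j$ at time $s$, and it is {\em alive} if $y_j>0$. Its {\em neighbors} $j^\pm$ are the nearest living cells on either side. We write $\xi_i$ for the initial position of $x_i$, and $\ell_s(x)$ for the length of the longest cell containing $x$.

In a {\em solution}, dead cells stay dead and each particle moves with velocity $l-r$, where $l$ and $r$ are the lengths of the living cells to its left and right. In the infinite case we also require $x_i(s) - \xi_i = o(|\xi_i|)$, locally uniformly in $s$. Finite solutions are constructed in~\cite[Section~3]{LP}. For a living cell,
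\begin{equation} \label{eq:z}
z_j' = - z_{j^-} - z_{j^+} \, ,
\end{equation}
where next to a frozen particle the missing neighbor is replaced by $j$ itself. In particular, {\em strengths never increase}. We use this constantly.

\begin{lem} \label{lem:interval}
Let $Z$ be the total strength of a finite interval of labels. If two cells of the interval are alive at time $s \geq 0$, then $Z(s) \leq e^{-s} Z(0)$.
\end{lem}

\pf Up to time $s$, every living cell of the interval is a neighbor of another one. Summing~\eqref{eq:z} gives $Z' \leq -Z$. $\Cox$

\begin{lem}[displacement] \label{lem:speed}
Let $J$ be a bounded set, $0<\beta \leq 1/2$, and $\rho(x) = \max \{ \dist(x,J), R \}$. Suppose that on a time interval beginning at the initial time,
$$y_j(s) \leq Y(s) \rho(\xi_j)^\beta \ \mbox{ for all } j , \qquad \mbox{where } Y' \geq Y \mbox{ and } 0 < Y \leq R^{1-\beta}/20 \, .$$
Then $|x_i(s) - \xi_i| \leq 2 Y(s) \rho(\xi_i)^\beta$ and $\ell_s(x) \leq 2 Y(s) \rho(x)^\beta$.
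\end{lem}

\pf Note that $Y \rho^\beta \leq \rho/20$. Suppose that up to time $s$ each particle has moved at most $\rho(\xi_i)/5$. Since $\rho$ is 1-Lipschitz, a cell $j$ touching particle $i$ then has $\rho(\xi_j) \leq 2\rho(\xi_i)$. So $|x_i'| \leq 2 Y \rho(\xi_i)^\beta$, and the displacement is at most $2Y\rho(\xi_i)^\beta \leq \rho(\xi_i)/10$. Only finitely many particles could violate the supposition, so by continuity it never fails. Finally, a cell $j$ containing $x$ has $\rho(\xi_j) \leq 2 \rho(x)$. $\Cox$

\begin{lem}[locality] \label{lem:local}
Let $x$ and $\tilde x$ be solutions for $s_0 \leq s \leq s_1$, with no frozen particle in $[-R,R]$. Suppose that in both, all cells meeting $[-R,R]$ have length at most $Y(s)$, where $Y' \geq Y$ and $0 < Y \leq R/10^4$. Suppose that $|x_i(s_0) - \tilde x_i(s_0)| \leq \delta \leq Y(s_0)$ whenever $|x_i(s_0)| \leq 0.9R$. Then for $|x_i(s_0)| \leq R/2$,
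$$|x_i(s) - \tilde x_i(s)| \leq 2 \delta e^{11(s-s_0)} + 3 Y(s) e^{-R/(40 Y(s))} \, .$$
\end{lem}

\pf Let $I = \{ i : |x_i(s_0)| \leq 0.9R \}$ and $u_i = x_i - \tilde x_i$. Particles in $[-R,R]$ have speed at most $Y$. Hence $|u_i| \leq \delta + 2Y \leq 3Y$ on $I$, and $I$ contains every $i$ with $|x_i(s)| \leq 0.8R$. Put $r(s) = 0.8R - 100 Y(s)$ and
$$\phi(s,x) = 2\delta e^{11(s-s_0)} + 3Y \exp \left( - \frac{(r - |x|)_+}{10Y} \right) , \qquad \mu(s) = \max_{i \in I} \frac{|u_i(s)|}{\phi(s,x_i(s))} \, .$$
It suffices to prove $\mu \leq 2/3$. This holds initially, so it is enough to show that $\mu' \leq 0$ at almost every time when $2/3 < \mu < 1$.

At such a time a maximizer $i$ has $|x_i| < r$. By reflection we may assume $u_i>0$. Let $[a,c]$ and $[\tilde a,\tilde c]$ be the sets of labels that have coalesced with $i$ in the two solutions. If $a < \tilde a$, then label $\tilde a - 1$ has the same position as $i$ in $x$ and a larger value of $u$. If $c < \tilde c$, then $u_{c+1} = u_i + (x_{c+1} - x_i)$, while $\phi$ is $0.3$-Lipschitz in $x$. Both contradict maximality, so $a \geq \tilde a$ and $c \geq \tilde c$. Therefore
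$$u_i' = 2u_i - (x_{a-1} - \tilde x_{\tilde a-1}) - (x_{c+1} - \tilde x_{\tilde c+1}) \leq 2u_i - u_{\tilde a-1} - u_{\tilde c+1} \, .$$
We have $x_{\tilde c+1} \in [x_i,x_i+Y]$. Some particle of $x$ lies in $[x_i-8Y,x_i-7Y]$, and its partner in $\tilde x$ is strictly to the left of $\tilde x_i$. So $x_{\tilde a-1} \geq x_i - 8Y$. Consequently $u_i' \leq (2+2e^{0.8}) u_i \leq 7u_i$. On the other hand, $\partial_s \phi \geq 11 \phi$ where $|x|<r$, and the motion of $x_i$ changes $\phi$ at rate at most $\phi/10$. Hence $\mu' \leq 0$. $\Cox$

\smallskip
The lemma also applies to two configurations that are within $\delta$ of each other as sets. Use the points of their union as labels, and send each label to the nearest particle of each configuration. This only adds dead cells.

\begin{pr} \label{pr:exist}
If initially $y_j = O(1+|\xi_j|^{1/2})$, there is a unique solution.
\end{pr}

\pf By monotonicity of strengths, Lemma~\ref{lem:speed} applies to any solution and to any finite truncation. On a bounded time interval, cells meeting $[-R,R]$ therefore have length $O(R^{1/2})$. Lemma~\ref{lem:local} with $R \to \infty$ gives uniqueness and shows that the truncations converge. In the limit dead cells stay dead, again by monotonicity. Suppose a group of particles coincides in the limit, between two cells longer than $c>0$. In a large truncation its width $w$ obeys $w' \leq 2w - c$ while positive, so it collapses in time $o(1)$. Thus the velocities converge, and the limit is a solution. $\Cox$

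\smallskip
The proposition applies almost surely to our initial data. By uniqueness, the evolution commutes with translation and relabeling. From now on $y_j$ and $z_j$, inside $\P$ or $\E$, refer to IID initial lengths with $\xi_0 = 0$. The Palm inversion formula gives
\begin{equation} \label{eq:palm}
\E f(\ell_t) = m^{-1} \E [ y_0(t) f(y_0(t)) ] , \qquad \mbox{and in particular } \E z_0(t) = m e^{-2t} .
\end{equation}

The last lemma of this section says that a cell which loses little strength has only small cells around it.

\begin{lem}[quiet zone] \label{lem:quiet}
Let $K \geq 1$, $\Gamma = Ke^2$, $\delta \leq 1/(32K)$ and $W = e^{2T} \geq 5$. Suppose that during $[0,T+2]$ a cell $A$ has strength at least~1 and loses at most $\delta$, and that all cells within distance $100KW$ of $A$ have strength at most $K$. Then at time~0 every other cell within distance $W/5$ of $A$ has length at most $C(K) \delta^{1/2} W^{1+\Gamma/2}$.
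\end{lem}

\pf We treat the right side. A neighbor of strength $g$ keeps strength $g/2$ for a time $g/(4K)$, which costs $A$ at least $g^2/(8K)$. So up to time $T+1$ the neighbor has strength at most $\sqrt{8K\delta} \leq 1/2$, and length at most $B := \sqrt{8K\delta}\, e^2 W$. The right end of $A$ moves at speed at least $e^{2s}/2$. Let $\bar x$ be its position at time $T$. It starts at least $W/5$ to the left of $\bar x$, and at time $T+1$ it is beyond $\bar x + W$.

Put $\psi(x) = \Gamma (x - \bar x)_+$. To a living cell $[x,x+y]$ on the right of $A$ assign the value $f = y - \psi(x)$. Let $\mu(s)$ be the maximum of $B$ and of these values over cells with $x \leq \bar x + W$. Nearby cells with $x \geq \bar x + W$ have $f \leq 0$ up to time $T+1$. So $\mu$ is continuous and $\mu(T+1) = B$.

When $\mu > B$, a maximizing cell is not adjacent to $A$. Its neighbors have lengths $l \leq \mu + \psi(x-l)$ and $r \leq \mu + \psi(x+y)$. Since $y' = 2y-l-r$ and $x' = l-y$,
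$$f' \geq - [\psi(x-l) - \psi(x) + \psi'(x) l] - [\psi(x+y) - \psi(x) - \psi'(x) y] \, .$$
If $x \leq \bar x$, the first bracket vanishes and the second is at most $\Gamma y = \Gamma \mu$. If $x > \bar x$, the second vanishes. So does the first, unless $x - l < \bar x$, in which case it is at most $\Gamma l \leq \Gamma \mu$. Hence $\mu' \geq -\Gamma \mu$ almost everywhere, and $\mu(0) \leq B e^{\Gamma(T+1)}$. $\Cox$

\section{Building a cell that survives} \label{sec:kit}

This section is deterministic. Fix $\theta \in (0,1]$, let $\beta = \theta/20$, and let $\gamma>0$ be a sufficiently small absolute constant. For integers $1 \leq k \leq M$ set
$$\ee = M^{-1/8}, \quad \eta = M^{-10}, \quad L = e^{\sqrt M}, \quad X = e^{M^2}, \quad D = X^{10}, \quad \sigma(d) = (\tfrac12 - 2\beta) \log d \, .$$
We take $M$ large depending on $\theta$, and $o(1)$ refers to $M \to \infty$. Solutions start at a time $-\tau \leq 0$. We fix a horizon $H \geq 200M^2$.

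\begin{defn}[slow]
A configuration is {\em slow at $w$} if, with $d_j = |\xi_j - w|$,
\begin{align}
y_j(s) &\leq L e^s (1+d_j)^\beta && \mbox{for all $j$ and all } s \leq 0 , \label{eq:S1} \\
z_j(\sigma(d_j)) &\leq d_j^{-\beta/k} && \mbox{whenever } d_j \geq X \mbox{ and } \sigma(d_j) \leq H . \label{eq:S2}
\end{align}
\end{defn}

A {\em word} is a sequence of initial cell lengths. Take bi-infinite words $T_1,T_2,T_3$, with cut points $w_1$ in $T_1$, $w_2<w_3$ in $T_2$, and $w_4$ in $T_3$. Take finite words $Q_1,\ldots,Q_5$ and $S$, where $S$ has a distinguished cell called the {\em seed}. Concatenation gives five configurations:
\begin{align*}
\omega_{12} &= T_1(-\infty,w_1] \; Q_1 Q_2 \; T_2[w_2,\infty) , \\
\omega_{34} &= T_2(-\infty,w_3] \; Q_3 Q_4 \; T_3[w_4,\infty) , \\
\omega_{14} &= T_1(-\infty,w_1] \; Q_1 Q_4 \; T_3[w_4,\infty) , \\
\omega_{S} &= T_1(-\infty,w_1] \; Q_1 S Q_4 \; T_3[w_4,\infty) , \\
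\omega_{0} &= T_1(-\infty,w_1] \; Q_1 Q_2 \; T_2[w_2,w_3] \; Q_3 Q_5 Q_4 \; T_3[w_4,\infty) .
\end{align*}
In each of them, the points $w_i$ that occur are its {\em junctions}. Its {\em marks} are the junctions and, in $\omega_S$, the right end of the seed. Let $d_j$ now denote the initial distance from $x_j$ to the nearest mark. A cell of $S$ or of some $Q_i$ is {\em calm} if it starts at distance at least $X/2$ from the junctions.

\begin{defn}[kit]
These words form a {\em kit} if the following hold.
\begin{enumerate}[(K1)]
\item Up to factors $1 \pm \gamma$, each of $Q_1,\ldots,Q_4$ has length $D/2$, the word $T_2[w_2,w_3]$ has length $D$, and $Q_5$ has length $D^4$. The length of $S$ is at most $D$.
\item Each $T_i$ is slow at its cut points.
\item Each of the five configurations satisfies~\eqref{eq:S1}, with the new $d_j$.
\item In each of them, at time~0, the seed has length in $[0.9,M]$ and all other calm cells have length at most $2\ee$. On any interval of length at most $M^{21}$ that is covered by calm cells and is at distance at least $2M$ from the seed, the set of particles is within $M^{-200}$ of its translate by some $P \in [1,M]$.
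\end{enumerate}
\end{defn}

\begin{pr} \label{pr:kit}
Given a kit, one of the five configurations has a cell with $d_j \leq X$ and $z_j(H) \geq \gamma^2$.
\end{pr}

\pf Steps 1--4 apply to each of the five configurations.

\step{Step 1: distant cells become weak.} Let $d \geq X$. Apply Lemma~\ref{lem:speed} with $R = d$ and $Y = 2Le^{s+s_+}$. For $s \leq \sigma(d)$ it gives
\begin{equation} \label{eq:move}
|x_j(s) - \xi_j| \leq d^{-2\beta} \max \{ d, d_j \} \, .
\end{equation}
It also bounds the cells within distance $2d$ of a mark by $8Ld^\beta e^{s+s_+} \leq d^{1-2\beta}$. The same bounds hold for each $T_i$ around its cut points.

Let cell $j$ come from $T_i$, with $d_j \geq X$ and $\sigma(d_j) \leq H$. Compare with $T_i$ by Lemma~\ref{lem:local}, on the window of radius $d_j/2$ about $\xi_j$. This yields
\begin{equation} \label{eq:weakT}
z_j(\sigma(d_j)) \leq 2 d_j^{-\beta/k} \leq \eta \, .
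\end{equation}

Now take a calm cell that starts at least $X$ from the junctions and is at least $M^{21}$ from the seed at time~0. By~\eqref{eq:move}, the window of radius $M^{20}$ about it meets only calm cells during $[0,6 \log M]$. Compare the solution with its translate by $P$, using Lemma~\ref{lem:local} with $Y = Me^{2s}$ and $\delta = M^{-200}$. At time $6\log M$ the two are within $1/2$. A cell longer than $P+1$ would contain a particle of the translate at distance at least~1 from both its ends. So our cell has length at most $M+1$, and its strength is at most $\eta$ from time $6 \log M$ on.

\step{Step 2: giants.} The {\em core} of a mark is the interval of labels within initial distance $X$ of it. At time~0 it has length at most $3X$. Put $s_1 = 2\log X$. By Lemma~\ref{lem:interval}, a core whose total strength at time $s_1$ exceeds $\eta$ has exactly one living cell. We call that cell a {\em giant}.

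Suppose a cell with $d_j > X$ is a neighbor of a giant at a time $s \in [s_1,H]$. Then $\sigma(d_j) \leq s$. Otherwise $d_j > X^4$, and~\eqref{eq:move} with $d = d_j$ keeps the two cells apart. By Step~1 we conclude:
\begin{equation} \label{eq:dust}
\mbox{during $[s_1,H]$, a neighbor of a giant is a giant or has strength at most $\eta$.}
\end{equation}

\step{Step 3: the seed is a giant.} Until time $s_1$ the neighbors of the seed are calm, by~\eqref{eq:move} with $d = X^5$. So by time $24 \log M$ it has lost at most $96 \ee \log M = o(1)$. By Lemma~\ref{lem:interval}, all other cells that were within $M^{22}$ of it at time~0 are dead by then. Afterwards its neighbors have strength at most $\eta$, by Step~1. Hence its strength at time $s_1$ is at least $0.7$.

\step{Step 4: a dominant giant survives.} Put $s_3 = 200M^2$. Say that a giant $A$ {\em dominates} at a time in $[s_1,s_3]$ if
$$z_A^2 - \sum_{B} z_B^2 \geq \gamma^3 \max \{ 1, z_A^2 \} \, ,$$
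where $B$ runs over the other giants. While $A$ and $B$ are neighbors, each reduces the square of the other's strength at rate $2z_Az_B$. This is Lanchester's square law~\cite{La}. By~\eqref{eq:dust}, the left side above therefore has derivative at least $-4\eta z_A$. Since $\eta s_3 = o(1)$, a giant that dominates at some time has $z_A(s_3) \geq 2\gamma^2$.

Let $s \in [s_3,H]$ and suppose that $z_A(s) \geq \gamma^2$. By Lemma~\ref{lem:interval}, every other cell within initial distance $e^{s/2}$ of $A$ is dead. The neighbors of $A$ thus come from the outer half-lines and have $d_j \geq e^{s/2}/2$. As in Step~2 they satisfy $\sigma(d_j) \leq s$, so by~\eqref{eq:weakT} their strength is at most $4e^{-\beta s/(2k)}$. The integral of this over $[s_3,\infty)$ is $o(1)$, because $k \leq M$. Hence $z_A(H) \geq \gamma^2$.

\step{Step 5: some giant dominates.} Let $G_i$ be the strength at time $s_1$ of the core of $w_i$ in $\omega_0$, and let $G = \max_i G_i$. All the configurations containing $w_i$ agree within distance $D/3$ of it. By Lemma~\ref{lem:local} and Step~1 with $d=D$, the core has strength within $\eta$ of $G_i$ in each of them.

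If $G \leq 1/4$, the seed dominates in $\omega_S$. So assume $G > 1/4$. If $|G_i - G_j| \geq \gamma G$ for one of the pairs $ij = 12$, $14$, $34$, the stronger giant dominates in $\omega_{ij}$.

In the remaining case every $G_i$ is at least $(1-3\gamma)G$, and we use $\omega_0$. Call its giants $A_1,\ldots,A_4$, and put $s_2 = \frac54 \log D$. By~\eqref{eq:move} with $d = D^4/4$, the giant $A_4$ meets no other giant before time $s_2$. So $z_{A_4}(s_2) \geq (1-4\gamma)G$.

By~\eqref{eq:move} with $d = X^5$, the two gaps between $A_1$, $A_2$ and $A_3$ have length $(1+O(\gamma))D$ at time $s_1$. Also $Ge^{2s_1} = o(D)$. Until one of the gaps closes, both shrink at speed $2Ge^{2s}(1+O(\gamma))$, by~\eqref{eq:dust}. The first closes at a time $s_*$ with $Ge^{2s_*} = (1+O(\gamma))D$, and the other then has length $O(\gamma D)$. During $[s_*,s_*+1/5]$ all three giants keep strength at least $G/2$. So the second gap closes by time $s_* + O(\gamma)$, and each of the three has a neighbor of strength at least $G/2$ for a time $1/5 - O(\gamma)$. Each therefore drops to at most $0.92G$.

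The labels from $A_1$ to $A_3$ have total length at most $3D$ at time~0. By Lemma~\ref{lem:interval}, at time $s_2$ either at most one of the three is alive, or their total strength is $o(1)$. In both cases the squares of their strengths sum to at most $0.85G^2$. Hence $A_4$ dominates. $\Cox$

\section{Record times} \label{sec:records}

We now assume the hypotheses of Theorem~\ref{th:main}. Fix $\theta \in (0,1]$, let $k$ be large depending on $\theta$, and define
$$U(t) = e^{(2+\theta)t} \, \sup_{\lambda>0} \lambda^k \, \P(z_0(t) \geq \lambda) \, .$$
This is finite and positive, and $U(t+s) \leq e^{3s} U(t)$ for $s \geq 0$. An integer $t$ is a {\em record} if $U(t) > U(t')$ for all integers $0 \leq t' < t$. Our goal is to show that records occur with bounded gaps.

We will move the origin of time to some $t$ and take some $h$ as the unit of length. This multiplies strengths by $e^{2t}/h$. A unit of length then holds about $n = h/m$ initial cells. Let $\cR$ be the event that every interval of labels $(i,j]$ with $j-i \geq (n+|i|+|j|)^{1/2}$ has initial length $(1 \pm 1/k)(j-i)/n$. Moment bounds for IID sums and a union bound give
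\begin{equation} \label{eq:R}
\P(\cR^c) = O(n^{-p}) \quad \mbox{as } n \to \infty, \mbox{ for every } p .
\end{equation}
On $\cR$ we have $|j|/n \leq 2(1+|\xi_j|)$ for all $j$.

\begin{lem} \label{lem:slow}
Suppose that $n\P(z_0(s) \geq \lambda) \leq (L/\lambda)^k e^{-(2+\theta)s}$ for all $\lambda>0$ and $0 \leq s \leq H$. Then the probability that $\cR$ holds and~\eqref{eq:S2} fails at $w=0$ is $o(1)$, uniformly in $H$.
\end{lem}

\pf Let $d = 2^i X$ with $\sigma(d) \leq H$. On $\cR$, the cells with $d \leq d_j < 2d$ lie among $10dn$ fixed labels. The expected number of these labels with $z_j(\sigma(d)) > (2d)^{-\beta/k}$ is at most
$$20 L^k d^{\,1+\beta-(1+\theta/2)(1-4\beta)} \leq 20 L^k d^{-3\beta} .$$
Sum over $i \geq 0$, and note that $L^k X^{-3\beta} = o(1)$ because $k \leq M$. $\Cox$

\smallskip
The next lemma is the only place where the support of $\nu$ matters.

\begin{lem} \label{lem:start}
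The function $U$ is unbounded, so there are infinitely many records.
\end{lem}

\pf Suppose $U$ is bounded. Keep $k$ fixed and take $M$ large. If the support is unbounded, choose $a>0$ and $h \geq a/\ee$ in it, and put $\tau = 0$. Otherwise it contains an interval $[a-\delta,a+\delta]$, and we put $h = a/\ee$ and $\tau = (h/\delta)^2 = O(M^{1/4})$.

Let $\psi_t$ be the kernel of the random walk on $\Z$ that jumps to each side at rate one. It satisfies $\psi_t \leq t^{-1/2}$. The lengths
$$\bar y_j(s) = a + (h-a) \psi_{-s}(j) , \qquad -\tau \leq s \leq 0 ,$$
form a solution. Its initial lengths lie in the support of $\nu$. At time~0 it has one cell of length $h$, and all the others have length $a \leq \ee h$.

Move the origin of time to $\tau$ and take $h$ as the unit, so that $n \to \infty$ with $M$. Since $U$ is bounded and $Ce^{2k\tau} \leq L^k$, Lemma~\ref{lem:slow} applies with $H = \infty$. Take $T_1,T_2,T_3$ to be independent IID words, with $\lceil Dn \rceil$ cells between $w_2$ and $w_3$. In the bounded case~\eqref{eq:S1} follows from monotonicity of strengths. In the unbounded case it concerns only the initial lengths, and holds with probability $1-o(1)$ by the moment assumption. So with positive probability the $T_i$ satisfy $\cR$ and (K2) at their cut points, for all $H$ at once.

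Take $Q_1,\ldots,Q_5,S$ to be further independent IID words. Give each $Q_i$ the number of cells that satisfies (K1) when all lengths equal $a/h$, and give $S$ the labels $|j| \leq D$. With positive probability, every length in the $Q_i$ is as close as we like to $a/h$, and the lengths in $S$ are as close as we like to $\bar y_j(-\tau)/h$. Then (K1) holds, and (K3) holds for the same reason as~\eqref{eq:S1}. If $\tau = 0$, then (K4) is immediate. Otherwise it follows from Lemma~\ref{lem:local}, with $Y = Le^s$ and windows of radius $X/10$, by comparison with the constant solution or with $\bar y$. Here we use that $\sum_{|j|>D} \psi_\tau(j) \leq e^{-D}$.

So we have a kit with positive probability. Each of the five configurations is an IID word, and the cells with $d_j \leq X$ lie in a fixed finite set of labels. By Proposition~\ref{pr:kit}, $\P(z_0(H) \geq \gamma^2)$ is bounded below as $H \to \infty$. This contradicts the boundedness of $U$. $\Cox$

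\section{From one record to the next} \label{sec:step}

For a record $t$, choose $\lambda_t$ that attains at least half the supremum in $U(t)$. Put
$$h_t = \lambda_t e^{2t} , \qquad q_t = \frac{h_t}{m} \, \P(y_0(t) \geq h_t) \, .$$
By~\eqref{eq:palm}, $q_t \leq \P(\ell_t \geq h_t) \leq 1$.

\begin{pr} \label{pr:step}
For each $\theta$ and all large $k$ there are an integer $H_0$ and a number $q_0>0$ with the following property. Let $t$ be a sufficiently large record. If $(t,t+H_0]$ contains no record, or if $q_t < q_0$, then
$$U(t+H_0) \geq e^{2H_0} U(t) \, .$$
\end{pr}

The first alternative contradicts the conclusion, so it never occurs. The second is needed only for part~(i) of Theorem~\ref{th:main}.

\smallskip
\pf Take $M = k$, $H_0 \geq 200k^2$ and $q_0 = e^{-3H_0}$. We choose $H_0$ at the end. The constants $c,C,K$ are absolute. The letter $\kappa$ denotes positive constants that depend only on $\theta$ and $k$, and may change from line to line.

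\step{Step 1: bounds on the past.} Move the origin of time to $t$ and take $h_t$ as the unit. Write $q = q_t = n\P(z_0(0) \geq 1)$. Since $t$ is a record,
\begin{equation} \label{eq:weak}
n \P(z_0(s) \geq \lambda) \leq C q \lambda^{-k} e^{-(2+\theta)s} \qquad (s \leq 0, \ \lambda>0) .
\end{equation}
Under either alternative, \eqref{eq:weak} also holds for $0 \leq s \leq H_0$ with $q$ replaced by~1.

From $U(t) \geq U(0)$ we get, for large $t$, that $h_t \geq e^{t}$ and $q \geq n^{-k}$. So by~\eqref{eq:R}, $n\P(\cR^c)/q \to 0$ as $t \to \infty$. Define
$$\zeta = \sup_{s \leq 0, \, j} \; z_j(s) \, (e^{|s|} + |j|/n)^{-10/k} , \qquad \cG = \cR \cap \{ \zeta \leq 2 \} \, .$$
Summing~\eqref{eq:weak} over $j$ and over integers $s$ gives $\P(\zeta > \lambda) \leq Cq\lambda^{-k}$. On $\cG$, for $-k \leq s \leq 0$ and $s' \leq s$,
\begin{equation} \label{eq:hard}
y_j(s'), \ \ |x_j(s') - \xi_j|, \ \ \ell_{s'}(x) \ \leq \ K e^{s+s'} \max \{ 1, e^{-k}|x| \}^\beta ,
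\end{equation}
with $x = \xi_j$ in the first two bounds. The first follows from the definition of $\zeta$, and the others from Lemma~\ref{lem:speed} with $R = e^k$.

\step{Step 2: an isolated cell.} Let $N$ count the labels $j \in [1,n]$ with $z_j(0) \geq 1$, so that $\E N \geq q/2$. On $\cR$, Lemma~\ref{lem:speed} with $R = C(1+\zeta)^2$ bounds the total length of these labels at time~0. This gives $N \leq C(1+\zeta)^2$. Hence $\E[N;\cG^c] \leq q/4$, and $N \leq C$ on $\cG$. It follows that
\begin{equation} \label{eq:seedprob}
\P(\cG \cap \{ N \geq 1 \}) \geq cq \, .
\end{equation}
On this event choose a counted cell $A$. Its strength stays in $[1,K]$ during $[-k,0]$.

Divide $[-k,0]$ into {\em slots} of duration $\lceil \log k \rceil$, discarding a remainder. In at least half of them $A$ loses at most $k^{-1/2}$. Call these slots {\em quiet}. When discussing the slot that begins at time $s$, we measure lengths in the unit $e^{2s}$. Put $W = k^{c_0}$, where $c_0 = 1/(10+5Ke^2)$. By~\eqref{eq:hard} and Lemma~\ref{lem:quiet}, at the start of a quiet slot every other cell within distance $W/5$ of $A$ has length at most $\ee = k^{-1/8}$.

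\step{Step 3: fine pairs and hubs.} Put $b = (\log k)^2$. For the slot beginning at $s$, a {\em block} is a word of $\lceil bne^{2s} \rceil$ cells. An ordered pair of blocks is {\em fine} if each has length $(1 \pm 2/k)b$ and the pair occurs in some configuration, called a {\em witness}, with the following property. On the interval initially occupied by the pair,
$$\ell_{s'} \leq Ke^{s'-s} \ \mbox{ for all } s' \leq s , \qquad \ell_s \leq \ee \, .$$
Witnesses are required to satisfy the hypothesis of Proposition~\ref{pr:exist}. Sets defined by the existence of a witness are analytic, hence measurable.

Let $\delta_s$ be the probability that two independent blocks do not form a fine pair. On $\cG$ the IID configuration is itself a witness for the pair that starts at label~1, unless one of the labels $|j| \leq kn$ has $z_j(s) > \ee$. So~\eqref{eq:weak} gives
$$\delta_s \leq \P(\cG^c) + Ckq\,\ee^{-k} e^{3k} \leq qk^k .$$
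Call a block a {\em hub} if $\delta_s \leq 10^{-3}$ and, in each order, it forms a fine pair with an independent block with probability at least $0.9$. When $\delta_s \leq 10^{-3}$, Markov's inequality shows that a block is a hub with probability at least $1-20\delta_s$. In all cases, the probability that a pair is fine and its first block is not a hub is at most
$$\pi := \min \{ 0.999, \ 1000qk^k \} \, .$$

We claim that, with probability at least $cq$, the event in~\eqref{eq:seedprob} holds and in some quiet slot there is a hub on each side of $A$. To make this precise, round the label of $A$ to a multiple of $\lfloor e^{-2k}n \rfloor$, called its {\em base}. There are at most $2e^{2k}$ possible bases. For each base, slot and side, fix at least $W/(50b)$ disjoint pairs of consecutive blocks, at label distance between $Wne^{2s}/20$ and $Wne^{2s}/10$ from the base. The hubs are to be found among these.

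For a given base all these pairs are disjoint, hence independent, because $e^{2s}$ changes by a factor of at least $k^2$ from one slot to the next. By~\eqref{eq:hard} and Step~2, all the pairs of a quiet slot are fine. If the required hubs do not exist, then at least half the slots have a side on which every pair is fine and begins with a block that is not a hub. This involves at least $k^{1+c_0/2}$ pairs. Its probability is therefore at most
$$2e^{2k} \, 3^k \, \pi^{k^{1+c_0/2}} .$$
For large $k$ this is an arbitrarily small multiple of $q$. Indeed, if $q \geq k^{-4k}$ use $\pi \leq 0.999$, and otherwise use $\pi \leq q^{1/2}$. The claim follows from~\eqref{eq:seedprob}.

The number of choices of base, slot and positions of the two hubs is bounded in terms of $k$. Fix a choice that has probability at least $\kappa q$, and let $s_0$ be the start of its slot. Move the origin of time to $s_0$ and take $e^{2s_0}$ as the unit. Strengths are unchanged. We have found a fixed number of cells such that an IID word $S_0$ of that size has the following properties with probability at least $\kappa q$.
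\begin{itemize}
\item It has length at most $W$, and its first and last blocks are hubs.
\item It has a witness with $\ell_s \leq Ke^s$ for all $s \leq 0$ on the interval it initially occupies.
\item In this witness, at time~0, one cell has length in $[1,K]$ and all other cells meeting the interval have length at most $\ee$. That cell, which will be the seed, starts at distance at least $b$ from both ends.
\end{itemize}

\step{Step 4: choosing the words.} Given a fine pair and a witness, put the origin at the initial position of the particle separating the two blocks. Record which intervals of the grid $k^{-300}\Z$ contain the two initial ends of the pair, and which contain a particle of $[-0.8b,0.8b]$ at time~0. Call this record a {\em color} of the pair. The number of colors depends only on $k$.

Hubs exist, so $\delta_{s_0} \leq 10^{-3}$. Hence there are colors $\chi_1,\chi_2$ such that two independent blocks $u,v$ satisfy the following with probability $\pi_1 \geq \kappa$: both are hubs, $(u,v)$ is fine with color $\chi_1$, and $(v,u)$ is fine with color $\chi_2$. Now take independent blocks $u_1,\ldots,u_r,v_1,\ldots,v_r$. By two applications of Jensen's inequality, as in the K\H{o}v\'ari--S\'os--Tur\'an argument~\cite{KST}, all $r^2$ couples $(u_i,v_j)$ have this property with probability at least $\pi_1^{r^2}$.

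Form $Q_1,\ldots,Q_5$ as words $u_iv_iu_{i+1}v_{i+1} \cdots u_jv_j$ on disjoint ranges of indices, with lengths as in (K1). The required $r$ depends only on $k$. Let $S$ be $S_0$ with one more independent block added at each end. In $\omega_S$ each added block lies between two hubs, so it forms fine pairs with both with conditional probability at least $0.8$.

Finally, take independent IID words $T_1,T_2,T_3$, with $\lceil Dne^{2s_0} \rceil$ cells between $w_2$ and $w_3$. At each of the four junctions, the adjacent block of $T_i$ forms a fine pair with the adjacent hub with conditional probability at least $0.9$. With probability $1-o(1)$, the event $\cG$ holds for each $T_i$ centered at each of its cut points. By~\eqref{eq:hard}, in the new units,
\begin{equation} \label{eq:Tpast}
y_j(s), \ \ell_s(x) \ \leq \ Ke^s \max \{ 1, |x-w| \}^\beta \qquad (s \leq 0)
\end{equation}
around each cut point $w$, where $x = \xi_j$ in the first bound. This gives~\eqref{eq:S1}. The change of origin multiplies the constant in~\eqref{eq:weak} by at most $e^k$. So Lemma~\ref{lem:slow} applies with $H = H_0 - s_0$, and gives~\eqref{eq:S2} with probability $1-o(1)$.

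All these events hold together with probability at least $\kappa q$, where $\kappa$ does not depend on $t$ or $H_0$. They imply (K1) and (K2).

\step{Step 5: the words form a kit.} Consider one of the five configurations. Let $J$ be the set initially occupied by $S$ and the $Q_i$, and let $\rho(x) = \max \{ \dist(x,J), b \}$. For each $x$, the window of radius $\rho(x)/10$ about $x$ lies inside a fine pair, inside $S_0$, or inside a piece of some $T_i$. So there is a reference solution, a witness or $T_i$ itself, which agrees initially with ours on the window. It satisfies $\ell_s \leq 2K\rho(x)^\beta e^s$ there for all $s \leq 0$.

We claim that
\begin{equation} \label{eq:boot}
y_j(s) \leq 3K\rho(\xi_j)^\beta e^s \qquad \mbox{for all $j$ and all } s \leq 0 .
\end{equation}
This holds at the initial time. If it holds up to some time, then by monotonicity of strengths it holds with 4 in place of~3 for a further time $1/4$. On this longer interval, Lemma~\ref{lem:speed} with $R = b$ bounds our cells in the window about $x$ by $9K\rho(x)^\beta e^s$. By Lemma~\ref{lem:local}, the particles in the middle half of the window differ from those of the reference solution by at most
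$$27K\rho^\beta e^s \exp \left( -\rho^{1-\beta}/(3600K) \right) \leq k^{-400} \rho^\beta e^s ,$$
since $\rho^{1-\beta} \geq (\log k)^{1.9}$. This restores the constant~3, and~\eqref{eq:boot} follows by induction. It implies (K3).

The same estimate shows that at time~0 the particles from $J$ are within $k^{-399}$ of their positions in the witnesses. This gives the bounds on lengths in (K4). Along a stretch of alternating blocks the colors alternate. So the particles there are within $Ck^{-300}$ of their translates by a number $P = (2+o(1))b$ determined by the colors. As $S$ has length at most $k/2$, this completes (K4).

\step{Step 6: conclusion.} Each of the five configurations is an IID word. On our event, its cells with $d_j \leq X$ lie in a fixed set of at most $n/\kappa$ labels. Apply Proposition~\ref{pr:kit} and return to the time origin of Step~1. We obtain
$$\P(z_0(H_0) \geq \gamma^2) \geq \kappa q/n = \kappa \, \P(z_0(0) \geq 1) \, .$$
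Therefore $U(t+H_0) \geq \frac12 \kappa \gamma^{2k} e^{(2+\theta)H_0} U(t)$. Since $\kappa$ does not depend on $H_0$, the proposition holds for large $H_0$. $\Cox$

\section{Proof of the main theorem} \label{sec:proof}

In this section $\ee$ is an arbitrary small number and $o(\cdot)$ refers to $t \to \infty$. Since $z_0(t) \leq y_0(0)$ and all moments are finite,
\begin{equation} \label{eq:tail}
\E[z_0(t)^p ; z_0(t) > e^{\ee t}] = O(e^{-rt}) \qquad \mbox{for all } p, r, \ee > 0 .
\end{equation}

\noindent{\sc Proof of Theorem}~\ref{th:main}(ii): By~\eqref{eq:palm} we must show that
\begin{equation} \label{eq:moments}
\E z_0(t)^{1+p} = e^{-2t+o(t)} .
\end{equation}
The upper bound follows from~\eqref{eq:tail} and $\E z_0(t) = me^{-2t}$. For the lower bound fix $\theta$, and take $k \geq 1+p$ large. By Lemma~\ref{lem:start} and Proposition~\ref{pr:step}, from some point on records are at most $H_0$ apart. Since $U(t+s) \leq e^{3s}U(t)$, the function $U$ is bounded below by some $c>0$. Hence
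$$ce^{-(2+\theta)t} \leq \E z_0(t)^k \leq e^{k\ee t} \, \E z_0(t)^{1+p} + O(e^{-4t}) \, .$$
Let $\ee \to 0$ and then $\theta \to 0$. $\Cox$

\smallskip
Part~(ii) allows the possibility that large cells cover only a vanishing fraction of the line. The next lemma rules this out at many times.

\begin{lem} \label{lem:often}
There is $q_0>0$ such that, for every $\ee>0$ and all large $t$, the interval $[(1-\ee)t,t]$ contains a time $t'$ with $\P(\ell_{t'} \geq e^{2t'-o(t)}) \geq q_0$.
\end{lem}

\pf Take $\theta = 1$, with $k$, $H_0$ and $q_0$ as in Proposition~\ref{pr:step}. Values of $z_0(t)$ outside $[e^{-\ee t},e^{\ee t}]$ contribute negligibly to $\E z_0(t)^k$, by~\eqref{eq:palm}, \eqref{eq:tail} and~\eqref{eq:moments}. Splitting that range dyadically shows that $U(t) = e^{t+o(t)}$.

Suppose every record $t'$ in $[(1-\ee)t,t]$ had $q_{t'} < q_0$. Each would be followed within time $H_0$ by a record at which $U$ is at least $e^{2H_0}$ times larger. Then $U$ would grow by a factor $e^{2\ee t - O(1)}$ across the interval, which is impossible. So some record has $q_{t'} \geq q_0$. At that record,
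$$\lambda_{t'}^k \, \P(z_0(t') \geq \lambda_{t'}) = e^{-2t'+o(t)} \quad \mbox{and} \quad \lambda_{t'} \, \P(z_0(t') \geq \lambda_{t'}) \leq me^{-2t'} .$$
Thus $\lambda_{t'} \geq e^{-o(t)}$. Finally, recall that $\P(\ell_{t'} \geq h_{t'}) \geq q_{t'}$. $\Cox$

\smallskip
\noindent{\sc Proof of Theorem}~\ref{th:main}(i): The upper bound follows from~(ii) and Markov's inequality. For the lower bound we work with the stationary process. Put
$$g = e^{2(1-\ee)t}, \qquad f(y) = \min \{ y,g \}, \qquad \phi(s) = \E [f(\ell_s)/\ell_s] \, .$$
Since $\P(\ell_t \leq g) \leq \phi(t)$, it suffices to show that $\phi(t) \to 0$.

For $w \geq g$, let $\chi$ be the tent function of height one on $[0,2w]$, and let
$$\Lambda_s = \sum_j f(y_j(s)) \chi(x_j(s)) \, .$$
Then $0 \leq \Lambda_s \leq 3w$ and $\E \Lambda_s = w\phi(s)$. A particle at $x$, between living cells of lengths $l$ and $r$, contributes to $\Lambda_s'$ the amount
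$$(l-r) \big[ \chi(x) (f'(l) - f'(r)) + f'(r) (\chi(x) - \chi(x+r)) + f(l) \chi'(x) \big] \, .$$
The first term is nonpositive because $f$ is concave. The other two vanish unless $x \in [-g,2w]$, and together are at most $2g(l+r)/w$. By stationarity, the expected sum of $l+r$ over the particles in an interval is twice its length. Hence
\begin{equation} \label{eq:flux}
\E (\Lambda_{s'} - \Lambda_s)_+ \leq 12g(s'-s) \qquad (s \leq s') .
\end{equation}
Letting $w \to \infty$ shows that $\phi$ is nonincreasing.

Fix an integer $N$ and put $\delta = \ee/(2N)$. By Lemma~\ref{lem:often}, there are times $t_1 < \cdots < t_N$ in $[(1-\ee)t,t]$ that satisfy its conclusion and are at least $\delta t$ apart. Fix $i<N$ and take $w = e^{2t_i+\delta t}$. We claim that
\begin{equation} \label{eq:lln}
\E |\Lambda_{t_i} - w\phi(t_i)| = o(w) \, .
\end{equation}

With probability tending to one, all initial lengths satisfy $y_j \leq e^{\delta t/10} \max \{ 1, |\xi_j|/w^2 \}^{1/2}$. By Lemma~\ref{lem:speed}, lengths and displacements in $[-w^2,w^2]$ are then at most $2e^{2t_i+\delta t/10}$ up to time $t_i$. Cut the IID cells to the right of the origin into runs of $r = \lceil e^{2t_i+\delta t/2} \rceil$ labels. Evolve the $j$th run by itself, with frozen ends, and let $V_j$ be the sum of $f$ over its cells at time $t_i$. The $V_j$ are IID. Each is at most the length of its run, so $\E V_j^2 = O(r^2)$.

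Apply Lemma~\ref{lem:local} with $R = e^{2t_i+\delta t/4}$. It shows that $V_j$ differs from the corresponding sum in the true solution by $O(R) = o(r)$. On the $j$th run $\chi = \chi(jmr) + o(1)$, by the law of large numbers. Thus $\Lambda_{t_i} = \sum_j \chi(jmr) V_j + o(w)$ in probability, and the sum has variance $O(wr) = o(w^2)$. Since $\Lambda_{t_i} \leq 3w$, this proves~\eqref{eq:lln}.

At time $t_{i+1}$, with probability at least $q_0$, the origin lies in a cell of length at least $e^{2t_{i+1}-o(t)}$, which is much larger than $w$. The origin is uniformly placed in its cell. So with probability at least $q_0 - o(1)$ that cell covers $[0,2w]$, in which case $\Lambda_{t_{i+1}} = 0$. On the complementary event use~\eqref{eq:flux} and~\eqref{eq:lln}. Since $gt = o(w)$, we obtain
$$\phi(t_{i+1}) \leq (1-q_0) \phi(t_i) + o(1) \, .$$
Hence $\limsup_{t \to \infty} \phi(t) \leq (1-q_0)^{N-1}$, and $N$ is arbitrary. $\Cox$

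\section{Further comments and questions}

The hypothesis on the support enters only through Lemma~\ref{lem:start}, where we must build one isolated large cell from admissible lengths. We do not know how to do this when $\nu$ has just two atoms that are close together. We expect the theorem to hold nonetheless.

\begin{conj}
Theorem~\ref{th:main} holds for every $\nu$ that has all moments finite and is not a point mass.
\end{conj}

We have measured size by the cell that covers a given point. One may instead use the reciprocal of the number of particles per unit length, which is $1/\E[1/\ell_t]$. Jensen's inequality and Theorem~\ref{th:main} bound this above by $e^{2t+o(t)}$. A matching lower bound would require control of rare regions containing very many tiny cells, and we have not proved it.

The main remaining question is the shape of the limit. Corollary~\ref{cor:selection} excludes every self-similar state whose exponent differs from~2. This includes states with the slower exponents that mean field theory predicts for bounded data. It suggests the following version of the conjecture in~\cite{LP}, in which the subexponential factor is allowed to depend on $\nu$.

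\begin{conj}
Let $\nu$ be a uniform or gamma law. Then the configuration at time $t$, rescaled to have intensity one, converges in law to a Poisson process.
\end{conj}

\end{document}
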